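\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\T}{\mathrm{T}_3(k)}
\newcommand{\Aut}{\operatorname{Aut}_k k[\mathbf{x}]}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\mdegw}{\operatorname{mdeg}_{\w}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Zn}{\mathbf{N}_0}
\newcommand{\kx}{k[\mathbf{x}]}

\begin{document}

\title{A short proof of Kuroda's Kara\'s type theorem for the multidegrees of tame automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuroda proved a theorem on weighted degrees which unifies many obstructions to a triple being the multidegree of a tame automorphism in three variables. We give a short proof of this theorem, with a slightly better constant. The only result we quote is the reduction theorem of the generalized Shestakov-Umirbaev theory, on which the original proof also rests. For the total degree, the method also excludes the triple $(4,5,6)$, which previously required a separate computation.
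\end{abstract}

\section{Introduction}

Throughout, $k$ is a field of characteristic zero and $\kx=k[x_1,x_2,x_3]$. We identify $F\in\Aut$ with the triple $(f_1,f_2,f_3)$ of the images of the variables. An \emph{elementary} automorphism fixes two variables and sends the remaining one $x_l$ to $ax_l+p$, where $a\in k^\times$ and $p$ does not involve $x_l$. These automorphisms generate the group $\T$ of \emph{tame} automorphisms. Shestakov-Umirbaev \cite{SU1}, \cite{SU2} confirmed the conjecture of Nagata \cite{Nagata} that $\T\neq\Aut$.

The \emph{multidegree} of $F$ is $(\deg f_1,\deg f_2,\deg f_3)$. Kara\'s \cite{345} deduced from the Shestakov-Umirbaev theory that no tame automorphism has multidegree $(3,4,5)$. Whole families of triples were then excluded by Kara\'s \cite{Karas}, Kara\'s-Zygad\l o \cite{KZ}, Sun-Chen \cite{SC} and Li-Du \cite{LD}. Kuroda \cite{K} called such results \emph{Kara\'s type theorems}, and derived them from a single theorem on weighted degrees \cite[Theorem 2.5]{K}.

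Our aim is to give a simpler proof of that theorem. The proof in \cite{K} has three parts. The first is a case analysis of reductions, which quotes a degree inequality and five properties of Shestakov-Umirbaev reductions from \cite{tame3}. The second is a lower bound for the degree of $df_1\wedge df_2$. It is obtained by constructing a tame change of coordinates inductively and then applying the theory of automorphisms in two variables. The third makes this bound applicable by studying triples whose entries occur among the weights, and then compares the numerical conditions.

Two observations remove most of this work. First, a single identity of $2$-forms treats all reductions at once. It yields a tame automorphism $(g_1,g_2,g_3)$ with
\[
\deg f_1+\deg f_2+\deg f_3\geq \lcm(\deg g_1,\deg g_2)+\deg dg_1\wedge dg_2 .
\]
Second, the last term has to be bounded only when leading terms cancel in $k[g_1,g_2]$. If that term is small, then $k[g_1,g_2]$ contains a linear form, and this is incompatible with such cancellation. So we need no change of coordinates, no theory in two variables, and no study of exceptional triples.

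As in \cite{K}, we quote the reduction theorem \cite[Theorem 2.1]{tame3}, and we do not simplify its proof. Everything else is proved here, including the degree inequality.

For the total degree we obtain the following statement. Here, $\N=\{1,2,\ldots\}$ and $\Zn=\N\cup\{0\}$.

\begin{theorem}\label{thm:total}
No tame automorphism has multidegree $(d_1,d_2,d_3)$ if the positive integers $d_1\leq d_2\leq d_3$ satisfy the following three conditions.

\noindent{\rm (a)} If $2d_3=3d_2$, or $2d_3=sd_1$ with $s\geq3$ odd, then $d_1+d_2\leq d_3+3$.

\noindent{\rm (b)} $\gcd(d_1,d_2)$ divides $d_3$, or $d_1+d_2+d_3\leq\lcm(d_1,d_2)+3$.

\noindent{\rm (c)} $d_2\notin\N d_1$ and $d_3\notin\Zn d_1+\Zn d_2$.
\end{theorem}

This contains \cite[Theorem 1.3]{K}, where both inequalities have $+2$ in place of $+3$. It also contains the theorem of Kara\'s \cite{456} on $(4,5,6)$, which \cite{K} recovers only by assuming an estimate from \cite{456}.

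Section~\ref{sect:main} states the main theorem. Section~\ref{sect:SU} proves the inequality displayed above, and Section~\ref{sect:bound} bounds its last term. Section~\ref{sect:proof} combines the two. Theorem~\ref{thm:total} is proved in Section~\ref{sect:appl}.

\section{Main results}\label{sect:main}

Fix a totally ordered additive group $\Gamma$, with set of positive elements $\Gamma_+$, and a weight $\w=(w_1,w_2,w_3)\in(\Gamma_+)^3$. Permutations of the variables are tame, so we may and do assume that
\[
w_1\leq w_2\leq w_3 .
\]
Put $|\w|=w_1+w_2+w_3$, and grade $\kx$ by giving $x_i$ the degree $w_i$. From now on, $\deg f$ is the degree of $f$ in this grading and $f^\w$ is its highest homogeneous part, with $\deg0=-\infty$ and $0^\w=0$. For $F\in\Aut$, we write $\mdegw F=(\deg f_1,\deg f_2,\deg f_3)$, and $\deg F$ for the sum of these three degrees.

The degree extends to differential forms by giving $dx_i$ the degree $w_i$. Thus, the degree of $\sum f_{i_1\cdots i_r}dx_{i_1}\wedge\cdots\wedge dx_{i_r}$, summed over $i_1<\cdots<i_r$, is the maximum of $\deg f_{i_1\cdots i_r}+w_{i_1}+\cdots+w_{i_r}$. Clearly,
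\[
\deg df\leq\deg f,\quad \deg f\omega=\deg f+\deg\omega,\quad \deg\omega\wedge\eta\leq\deg\omega+\deg\eta,
\]
and the degree of a sum is at most the maximum of the degrees of its terms.

If $G\in\Aut$ has Jacobian $J\in k^\times$, then each $u\in\kx=k[g_1,g_2,g_3]$ satisfies
\begin{equation}\label{eq:jac}
du\wedge dg_1\wedge dg_2=J\,\frac{\partial u}{\partial g_3}\,dx_1\wedge dx_2\wedge dx_3 .
\end{equation}
Hence, this form vanishes exactly when $u\in k[g_1,g_2]$. In particular, $dg_1\wedge dg_2\neq0$, and so
\[
\theta(G):=\deg dg_1\wedge dg_2\geq w_1+w_2 .
\]
For $d,e\in\Gamma_+$, let $\Delta_\w(d,e)$ be the least value of $\theta(G)$ over all $G\in\T$ with $\deg g_1=d$ and $\deg g_2=e$, or $\infty$ if there is no such $G$. It is well defined because $\Zn w_1+\Zn w_2+\Zn w_3$ is well-ordered, and it is symmetric in $d$ and $e$.

By a \emph{multiple} of $d$ we mean an element of $\N d$. If $d$ and $e$ are linearly dependent over $\Z$, then $d=u\gamma$ and $e=v\gamma$ for unique $\gamma\in\Gamma_+$ and coprime $u,v\in\N$. We set $\gcd(d,e)=\gamma$ and $\lcm(d,e)=uv\gamma$. The latter is the least common multiple of $d$ and $e$.

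For $d_1,d_2,d_3,\mu\in\Gamma_+$, we consider the following conditions, labeled as in \cite{K}.

\medskip
\noindent(K1) $d_1<d_2<d_3$ and $d_1+d_2+d_3>|\w|$.

\smallskip
\noindent(K2) $d_2\notin\N d_1$ and $d_3\notin\Zn d_1+\Zn d_2$.

\smallskip
\noindent(A) At least one of (A1), (A2) and (A3) is true:

(A1) $2d_3$ is neither $3d_2$ nor $sd_1$ with $s\geq3$ odd;

(A2) $2d_3=3d_2$ and $d_1+d_2<d_3+\max\{\Delta_\w(d_2,d_3),\mu\}$;

(A3) $2d_3=sd_1$ with $s\geq3$ odd, and $d_1+d_2<d_3+\max\{\Delta_\w(d_1,d_3),\mu\}$.

\smallskip
\noindent(B) If $d_1$ and $d_2$ are linearly dependent over $\Z$, then (B1) or (B2) is true:

(B1) $d_3\in\N\gcd(d_1,d_2)$;

(B2) $d_1+d_2+d_3<\lcm(d_1,d_2)+\mu$.

\begin{theorem}\label{thm:main}
Let $0<\mu\leq2w_1+w_3$. Under {\rm (K1)}, {\rm (K2)}, {\rm (A)} and {\rm (B)}, there is no $F\in\T$ with $\mdegw F=(d_1,d_2,d_3)$.
\end{theorem}

In \cite[Theorem 2.5]{K}, the constant $\mu$ is
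\[
|\w|_*=\min\bigl(\{\gamma\in\N w_1+\N w_2\mid\gamma>w_1+w_3\}\cup\{2w_1+w_3\}\bigr),
\]
and (B1) carries the additional requirement $\gcd(d_1,d_2)\leq|\w|_*$. Since $|\w|_*\leq2w_1+w_3$, Theorem~\ref{thm:main} includes that theorem in full. The two constants can differ: for $\w=(2,3,4)$ they are $7$ and $8$.

Some input from the Shestakov-Umirbaev theory is to be expected, because the theorem implies Nagata's conjecture. Indeed, order $\Gamma=\Z^3$ lexicographically and use the standard basis as weights. The components of Nagata's automorphism then have degrees $(0,0,1)$, $(1,0,2)$ and $(2,0,3)$ (see \cite[Section 2]{tame3}), and these satisfy (K1), (K2), (A1) and (B).

\section{Shestakov-Umirbaev reductions}\label{sect:SU}

Here is the reduction theorem, with the definitions of the two kinds of reduction written out. It involves only the subgroup of $\Gamma$ generated by the weights, so it does not matter whether $\Gamma$ is finitely generated.

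\begin{theorem}[Kuroda {\cite[Theorem 2.1]{tame3}}]\label{thm:red}
Let $F\in\T$ with $\deg F>|\w|$. After permuting the components of $F$, we can find $G\in\Aut$ satisfying either

\smallskip
{\rm (E)} $g_1=f_1$, $g_2=f_2$, $g_3-f_3\in k[g_1,g_2]$ and $\deg g_3<\deg f_3$,

\smallskip
\noindent or all of the following$:$

\smallskip
{\rm (SU1)} $g_1=f_1+af_3^2+cf_3$ and $g_2=f_2+bf_3$ with $a,b,c\in k$, and $g_3-f_3\in k[g_1,g_2]$;

{\rm (SU2)} $\deg f_1\leq\deg g_1$ and $\deg f_2=\deg g_2$;

{\rm (SU3)} $(g_1^\w)^2\in k^\times(g_2^\w)^s$ with $s\geq3$ odd;

{\rm (SU4)} $\deg f_3\leq\deg g_1$ and $f_3^\w\notin k[g_1^\w,g_2^\w]$;

{\rm (SU5)} $\deg g_3<\deg f_3$;

{\rm (SU6)} $\deg g_3<\deg g_1-\deg g_2+\theta(G)$.
\end{theorem}

Note that (E) implies (SU1), (SU2) and (SU5), with $a=b=c=0$.

We call $G\in\Aut$ \emph{cancelling} if it has the following two properties.

\smallskip
\noindent(C1) Neither of $\deg g_1$ and $\deg g_2$ is a multiple of the other.

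\noindent(C2) Some $h\in k[g_1,g_2]$ satisfies $h^\w\notin k[g_1^\w,g_2^\w]$.

\smallskip
The next lemma is a form of the Shestakov-Umirbaev inequality \cite{SU1}. The proof by repeated differentiation follows Kuroda \cite{ineq} and V\'en\'ereau \cite{V}. A similar estimate for a $2$-form appears in a special case in \cite[Lemma 3.3 (ii)]{tame3}.

\begin{lemma}\label{lem:ineq}
Let $G$ be cancelling. Then $\deg g_1$ and $\deg g_2$ are linearly dependent over $\Z$. With $L(G):=\lcm(\deg g_1,\deg g_2)$, the following hold.

\noindent{\rm (i)} $g_1^\w$ and $g_2^\w$ lie in the ideal $(x_1,x_2,x_3)^2$.

\noindent{\rm (ii)} Every $h$ as in {\rm (C2)} satisfies
\[
\deg g_2+\deg dg_1\wedge dh\geq L(G)+\theta(G)\quad\text{and}\quad\deg h>\theta(G).
\]
\end{lemma}

\begin{proof}
Put $e_i=\deg g_i$ and $\theta=\theta(G)$, and grade $k[y_1,y_2]$ by $\deg y_i=e_i$. Write $h=\Phi(g_1,g_2)$, and let $P$ be the highest homogeneous part of $\Phi$. Then $P(g_1^\w,g_2^\w)=0$, since otherwise this polynomial would be $h^\w$. So $P$ has at least two terms, and $e_1$ and $e_2$ are linearly dependent.

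Write $L=L(G)=p_1e_1=p_2e_2$ with coprime $p_1,p_2\in\N$. By (C1), we have $p_1,p_2\geq2$ and $e_1\neq e_2$, whence $L>e_1+e_2$. The exponent vectors occurring in $P$ are congruent modulo $\Z(p_1,-p_2)$. Therefore, over an algebraic closure of $k$,
\[
P=c_0\,y_1^iy_2^j\prod_{t=1}^r\bigl(y_2^{p_2}-c_ty_1^{p_1}\bigr)
\]
with nonzero constants $c_0,\ldots,c_r$. In particular, $\deg P\geq rL$.

(i) We have $(g_2^\w)^{p_2}=c_t(g_1^\w)^{p_1}$ for some $t$. Let $o_i\geq1$ be the order of vanishing of $g_i^\w$ at the origin. Then $p_1o_1=p_2o_2$, so $p_2\mid o_1$ and $p_1\mid o_2$. Thus, $o_1,o_2\geq2$.

(ii) Let $m$ be the multiplicity of $g_2^\w$ as a root of $P(g_1^\w,y_2)$. Each binomial $y_2^{p_2}-c_t(g_1^\w)^{p_1}$ has simple roots, so $1\leq m\leq r$. Put $\partial=\partial/\partial y_2$ and $h_n=(\partial^n\Phi)(g_1,g_2)$. Since $(\partial^mP)(g_1^\w,g_2^\w)\neq0$, the polynomial $\partial^mP$ is the highest part of $\partial^m\Phi$, and no cancellation occurs in $h_m$. Hence,
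\[
\deg h_m=\deg P-me_2\geq m(L-e_2).
\]
The chain rule gives $dg_1\wedge dh_n=h_{n+1}\,dg_1\wedge dg_2$, and so
\[
\deg h_{n+1}+\theta=\deg dg_1\wedge dh_n\leq e_1+\deg h_n .
\]
Applying this for $n=m-1,\ldots,1$, we get
\begin{align*}
\deg h_1&\geq m(L-e_2)+(m-1)(\theta-e_1)\\
&=L-e_2+(m-1)(L-e_1-e_2+\theta)\geq L-e_2 .
\end{align*}
The case $n=0$ now reads $L-e_2+\theta\leq\deg dg_1\wedge dh\leq e_1+\deg h$. As $L>e_1+e_2$, both assertions follow.
\end{proof}

The following proposition replaces the case analysis of \cite[Lemma 3.3]{K}. The comparison of $2$-forms in its proof is in the spirit of \cite[Sections 3 and 4]{tame3}.

\begin{proposition}\label{prop:key}
Let $F\in\T$ be such that $\mdegw F=(d_1,d_2,d_3)$ satisfies {\rm (K1)} and {\rm (K2)}. Then there is a cancelling $G\in\T$ with $\deg g_1,\deg g_2\geq d_1$ and
\begin{equation}\label{eq:key}
d_1+d_2+d_3\geq L(G)+\theta(G),
\end{equation}
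for which at least one of the following holds$:$

\noindent{\rm (I)} $L(G)$ is a common multiple of $d_1$ and $d_2$.

\noindent{\rm (II)} $\{\deg g_1,\deg g_2\}=\{d_i,d_3\}$ for some $i\in\{1,2\}$.
\end{proposition}

\begin{proof}
Permute the components of $F$ and choose $G$ as in Theorem~\ref{thm:red}. By (SU1), $G$ is tame, and by (SU2), $\deg g_1,\deg g_2\geq d_1$. Put $h=f_3-g_3\in k[g_1,g_2]$. Then $h^\w=f_3^\w$ by (SU5).

We check that $G$ is cancelling, with this $h$ in (C2). By (K1) and (K2), no $d_i$ is a $\Zn$-linear combination of the other two. In case (E), this gives both (C1) and (C2). In the other case, they follow from (SU3) and (SU4), and moreover $L(G)=2\deg g_1=s\deg g_2$.

Since $g_1-f_1\in k[f_3]$, we have
\[
dg_1\wedge dh=df_1\wedge df_3-dg_1\wedge dg_3 .
\]
Together with $\deg g_2=\deg f_2$ and Lemma~\ref{lem:ineq} (ii), this gives
\[
L(G)+\theta(G)\leq\deg g_2+\deg dg_1\wedge dh\leq\max\{\deg F,\deg G\}.
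\]
In case (E), we have $\deg G<\deg F$. In the other case, (SU6) says precisely that $\deg G<L(G)+\theta(G)$. Either way, (\ref{eq:key}) follows.

If $\deg g_1=\deg f_1$, then $\deg g_1$ and $\deg g_2$ are two of the $d_i$, so (I) or (II) holds. Otherwise, (E) fails and $g_1^\w=(af_3^2+cf_3)^\w$. By (SU4), $a\neq0$. Hence,
\[
L(G)=2\deg g_1=4\deg f_3=s\deg f_2 .
\]
Since $L(G)<3d_3$ by (\ref{eq:key}), neither $\deg f_2$ nor $\deg f_3$ equals $d_3$. So they are $d_1$ and $d_2$ in some order, and (I) holds.
\end{proof}

\section{A substitute for Sun-Chen's lemma}\label{sect:bound}

Sun-Chen \cite[Lemma 3.1]{SC} showed, for the total degree, that (C1) forces $\theta(G)\geq3$. Kuroda \cite[Theorem 4.1]{K} proved the weighted bound $\theta(G)\geq|\w|_*$, assuming (C1) and that $\deg g_1$ or $\deg g_2$ is not among the weights. We assume (C2) instead of the latter condition. The first step below, that two coefficients are constant, is also in \cite[Lemma 4.7]{K}.

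\begin{theorem}\label{thm:bound}
If $G\in\Aut$ is cancelling, then $\theta(G)\geq2w_1+w_3$.
\end{theorem}

\begin{proof}
Write
\[
dg_1\wedge dg_2=\alpha\,dx_2\wedge dx_3+\beta\,dx_1\wedge dx_3+\gamma\,dx_1\wedge dx_2
\]
with $\alpha,\beta,\gamma\in\kx$, and suppose that $\theta(G)<2w_1+w_3$. Then $\deg\alpha$ and $\deg\beta$ are less than $w_1$, so $\alpha,\beta\in k$. Choose $(p,q)\in k^2\setminus\{(0,0)\}$ with $p\alpha=q\beta$, and put $u=px_1+qx_2$. Then
\[
du\wedge dg_1\wedge dg_2=(p\alpha-q\beta)\,dx_1\wedge dx_2\wedge dx_3=0,
\]
so $u\in k[g_1,g_2]$ by (\ref{eq:jac}). Since $u^\w$ is a nonzero linear form, it does not lie in $k[g_1^\w,g_2^\w]$ by Lemma~\ref{lem:ineq} (i). Applying Lemma~\ref{lem:ineq} (ii) to $u$, we get
\[
w_2\geq\deg u>\theta(G)\geq w_1+w_2,
\]
which is absurd.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sect:proof}

What remains is arithmetic. The treatment of (B1) by Sylvester's argument is as in \cite[Lemma 5.1 (iii)]{K}.

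\begin{lemma}\label{lem:arith}
In Proposition~{\rm\ref{prop:key}}, assume that {\rm (A)} and {\rm (B)} also hold for some $\mu\in\Gamma_+$. Then $\theta(G)<\mu$.
\end{lemma}

\begin{proof}
Suppose that $\theta(G)\geq\mu$.

Assume first that (I) holds. Then $d_1$ and $d_2$ are linearly dependent, and (\ref{eq:key}) gives $d_1+d_2+d_3\geq\lcm(d_1,d_2)+\mu$. So (B2) fails and (B1) holds. Write $d_j=u_j\gcd(d_1,d_2)$ with $u_j\in\N$ for $j=1,2,3$. Then $u_1+u_2+u_3>u_1u_2$. Choose $0\leq n<u_1$ with $nu_2\equiv u_3\pmod{u_1}$. The integer $u_3-nu_2$ is divisible by $u_1$ and greater than $-u_1$, so it lies in $\Zn u_1$. This contradicts (K2).

Thus, (I) fails and (II) holds. By (C1) and (\ref{eq:key}), we have $d_3<L(G)<3d_3$. Hence, $\lcm(d_i,d_3)=L(G)=2d_3$, that is, $2d_3=sd_i$ with $s\geq3$ odd. Since $G$ is tame, $\theta(G)\geq\Delta_\w(d_i,d_3)$, and (\ref{eq:key}) gives
\begin{equation}\label{eq:last}
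d_1+d_2\geq d_3+\max\{\Delta_\w(d_i,d_3),\mu\}.
\end{equation}
If $i=2$, then $sd_2=2d_3<2(d_1+d_2)<4d_2$, so $s=3$. Therefore, (A1) fails for either value of $i$.

As (I) fails, $2d_3$ is not a multiple of $d_{3-i}$. This rules out (A2) if $i=1$, and (A3) if $i=2$. The remaining one of (A2) and (A3) is ruled out by (\ref{eq:last}). So (A) fails, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:main}}]
If such an $F$ existed, Proposition~\ref{prop:key} and Lemma~\ref{lem:arith} would give a cancelling $G$ with $\theta(G)<\mu\leq2w_1+w_3$. This is impossible by Theorem~\ref{thm:bound}.
\end{proof}

\section{Applications}\label{sect:appl}

Let $\Gamma=\Z$ and $\w=(1,1,1)$. Theorem~\ref{thm:main} allows $\mu=3$, which already gives \cite[Theorem 1.3]{K}. To reach $\mu=4$, we look for a polynomial of degree at most two in $k[g_1,g_2]$, instead of a linear form.

\begin{lemma}\label{lem:four}
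If $G$ is cancelling and $\deg g_1,\deg g_2\geq3$, then $\theta(G)\geq4$.
\end{lemma}

\begin{proof}
Suppose that $\theta(G)\leq3$. By (\ref{eq:jac}), the locally nilpotent derivation $D=\partial/\partial g_3$ does not raise degrees. So it acts nilpotently on the four-dimensional space $V$ of polynomials of degree at most one.

We claim that $\ker D=k[g_1,g_2]$ contains some $u$ of degree $1$ or $2$. This is clear unless $V\cap\ker D=k$. In that case, $D|_V$ is a single Jordan block, so there are $y,z\in V$ with $Dz=y$ and $Dy=1$, and we take $u=y^2-2z$.

For degree reasons, $u^\w\notin k[g_1^\w,g_2^\w]$. Lemma~\ref{lem:ineq} (ii) then gives $2\geq\deg u>\theta(G)\geq2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:total}}]
Condition (c) implies (K1) and (K2). It also implies $d_1\geq3$. Indeed, $d_1\neq1$, and if $d_1=2$, then $d_2$ is odd and every integer $d_3\geq d_2$ lies in $\Zn d_1+\Zn d_2$. Conditions (a) and (b) give (A) and (B) with $\mu=4$.

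If $(d_1,d_2,d_3)$ were the multidegree of a tame automorphism, Proposition~\ref{prop:key} and Lemma~\ref{lem:arith} would give a cancelling $G$ with $\deg g_1,\deg g_2\geq3$ and $\theta(G)<4$. This contradicts Lemma~\ref{lem:four}.
\end{proof}

Since $4+5\leq6+3$ and $\gcd(4,5)=1$, we recover the following result. Its original proof uses an estimate for pairs of polynomials of degrees $4$ and $6$ that need not be components of an automorphism, which we do not need.

\begin{corollary}[Kara\'s {\cite[Theorem 1]{456}}]
The triple $(4,5,6)$ is not the multidegree of a tame automorphism.
\end{corollary}

\end{document}
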